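\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\TV}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title[Generic non-convergence up to the critical temperature]{Generic non-convergence of Ising Glauber dynamics\\ on $\Z^d$ up to the critical temperature}
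\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"oppl and Steenbeck proved that, on $\Z^2$ and at sufficiently low temperature, the Ising Glauber dynamics started from a Baire-generic translation-invariant law has both pure phases as subsequential limits. We prove this in every dimension $d\ge2$ and for every $\beta>\bc(d)$, which is the optimal range. We also show that a generic evolution stays near each phase throughout time intervals $[t,t^k]$ with $t$ and $k$ arbitrarily large, so that even its time averages fail to converge. Such initial laws can be found among factors of i.i.d.\ fields with magnetisation arbitrarily close to one. The proof needs no mixing estimate beyond the elementary canonical-path bound. It rests on a periodic packing of Wulff shapes, surface-order large deviations, the chessboard estimate and entropy dissipation.
\end{abstract}

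\maketitle

\section{Introduction}\label{sec:intro}

Let $d\ge2$ and $\beta>0$. Under the heat-bath Glauber dynamics of the Ising model on~$\Z^d$, a configuration $\sigma\in\{\pm1\}^{\Z^d}$ changes its spin at~$x$ at rate
\begin{equation}\label{eq:rates}
c(x,\sigma)=\Big(1+\exp\Big(2\beta\sigma_x\sum_{y\sim x}\sigma_y\Big)\Big)^{-1},
\end{equation}
the sum being over the nearest neighbours of~$x$. Up to the critical value $\bc=\bc(d)$, the law of the process converges to the unique Gibbs measure from every initial law. For $\beta>\bc$ the plus and the minus phase are distinct stationary measures, and one can ask whether a translation-invariant initial law must still have a limit.

At low temperature in the plane, strongly biased product laws do converge, by a theorem of Gheissari and Sly~\cite{GS26}. K\"oppl and Steenbeck~\cite{KS26}, addressing a problem of Liggett~\cite[Chapter~IV, Problem~7]{Lig05}, showed that convergence is nevertheless topologically exceptional. For $d=2$ and all sufficiently large~$\beta$, the translation-invariant laws whose evolution accumulates at both phases form a dense $G_\delta$ set. They perturb a given law by a sparse grid of plus spins, and use estimates from~\cite{GS26} to show that the squares of the grid equilibrate before any discrepancy crosses a corridor.

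In this paper we remove the restrictions on the dimension and on the temperature: non-convergence is generic whenever the two phases are distinct. The conclusion is also stronger, in that the visits to the two phases last long enough to prevent the convergence of time averages.

The argument of~\cite{KS26} needs the mixing time of a box of side~$L$ with plus boundary condition to be $\e^{o(L)}$, at the very least. In the plane such bounds hold for all $\beta>\bc$: a quasi-polynomial one is due to Lubetzky, Martinelli, Sly and Toninelli~\cite{LMST13}, and a polynomial one to Ganguly and Gheissari~\cite{GG26}. For $d\ge3$ we know of no published bound of this strength in the coexistence region. We therefore work on the much longer time scale $\e^{aL^{d-1}}$ and follow only the macroscopic regions occupied by the phases. The squares are replaced by Wulff shapes. A surface-order barrier prevents these from growing until time $\e^{aL^{d-1}}$, while entropy dissipation forces them to disappear by time $\e^{\delta L^{d-1}}$, for any $\delta>0$.

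The Baire argument and the idea of a sparse periodic perturbation are taken from~\cite{KS26}. The main external input is the large deviation principle behind the Wulff construction~\cite{Bod99,CP00}, which Bodineau and Martinelli~\cite{BM02} used to prove lower bounds on relaxation times. Restricted ensembles and Wulff droplets are familiar from the work of Schonmann and Shlosman on metastability~\cite{SS98}. The principle that small entropy production implies an approximate Gibbs property goes back to Holley and Stroock~\cite{Hol71,HS77}.

\subsection*{Organisation of the manuscript}
Section~\ref{sec:setting} contains the assumptions and the results. Section~\ref{sec:strategy} derives them from two static estimates, a barrier estimate and an erosion estimate. These are proved in Sections~\ref{sec:barrier} and~\ref{sec:erosion}.

\section{Setting and main results}\label{sec:setting}

Let $\Omega\coloneqq\{\pm1\}^{\Z^d}$, and let $\sigma^x$ denote $\sigma$ with the spin at~$x$ reversed. We allow any rates $c(x,\sigma)$ that are
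\begin{enumerate}[label=(R\arabic*)]
\item strictly positive, translation invariant and of finite range;
\item reversible: $c(x,\sigma)/c(x,\sigma^x)=\exp(-2\beta\sigma_x\sum_{y\sim x}\sigma_y)$;
\item attractive: $c(x,\cdot)$ is increasing on $\{\sigma_x=-1\}$ and decreasing on $\{\sigma_x=+1\}$.
\end{enumerate}
The rates~\eqref{eq:rates} and the Metropolis rates are examples. We write $(S_t)_{t\ge0}$ for the semigroup, $\nu(f)$ for $\int f\dd\nu$, $\Rightarrow$ for weak convergence and $\preceq$ for stochastic order. The translation-invariant probability measures on~$\Omega$ form a compact metrisable space~$\mathcal P_\theta$ under the weak topology. The two phases are $\mu^+$ and~$\mu^-$, and $m\coloneqq\mu^+(\sigma_0)$ is the spontaneous magnetisation. By attractiveness, $S_t$ preserves~$\preceq$, and $\delta_\pm S_t\Rightarrow\mu^\pm$ for the point masses $\delta_\pm$ at the constant configurations~\cite[Chapters~III and~IV]{Lig05}.

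We call $\mu$ a \emph{persistent limit} of $(\nu S_t)_{t\ge0}$ if there are times $1\le t_k\to\infty$ such that $\nu S_{s_k}\Rightarrow\mu$ for every choice of $s_k\in[t_k,t_k^k]$. A persistent limit is in particular a weak subsequential limit.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\beta>\bc(d)$, and assume \textup{(R1)--(R3)}. Then
\begin{equation*}
\mathcal N\coloneqq\big\{\nu\in\mathcal P_\theta\colon\mu^+\text{ and }\mu^-\text{ are persistent limits of }(\nu S_t)_{t\ge0}\big\}
\end{equation*}
is a dense $G_\delta$ subset of~$\mathcal P_\theta$. So is the larger set of $\nu\in\mathcal P_\theta$ for which $\mu^+$ and $\mu^-$ are weak subsequential limits.
\end{theorem}

The last assertion for $d=2$ and large~$\beta$ is \cite[Theorem~2.1]{KS26}. If $\mu$ is a persistent limit, the averages $T^{-1}\int_0^T\nu S_t\dd t$ converge to~$\mu$ along $T=t_k^k$. On the other hand, $\mu^+=\mu^-$ for $\beta\le\bc$ (see~\cite{ADS15} and the references there for $\beta=\bc$), and $\delta_-S_t\preceq\nu S_t\preceq\delta_+S_t$. We obtain a dichotomy that covers all temperatures.

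\begin{corollary}\label{cor:dichotomy}
Let $d\ge2$ and assume \textup{(R1)--(R3)}. If $\beta\le\bc$, then $\nu S_t$ converges for every~$\nu$. If $\beta>\bc$, then the set of $\nu\in\mathcal P_\theta$ for which $\nu S_t$, or merely $T^{-1}\int_0^T\nu S_t\dd t$, converges weakly is meagre.
\end{corollary}

The ergodic laws form a dense $G_\delta$ subset of~$\mathcal P_\theta$~\cite[Chapter~14]{Geo11}, so, as in~\cite{KS26}, the ergodic elements of~$\mathcal N$ are generic too. In fact, non-convergence is generic among the two-valued factors of any free action. Let $(\theta_x)_{x\in\Z^d}$ be a free measure-preserving action on a standard probability space $(\Xi,\mathbb P)$. The measurable maps $\varphi\colon\Xi\to\{\pm1\}$, modulo null sets, form a complete metric space~$\mathcal F$ with distance $\mathbb P(\varphi\ne\varphi')$. Let $\nu_\varphi\in\mathcal P_\theta$ be the law of $(\varphi\circ\theta_x)_{x\in\Z^d}$.

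\begin{theorem}\label{thm:factor}
Under the assumptions of Theorem~\ref{thm:main}, the set $\{\varphi\in\mathcal F\colon\nu_\varphi\in\mathcal N\}$ is a dense $G_\delta$ subset of~$\mathcal F$.
\end{theorem}

Applied to the shift on i.i.d.\ uniform variables, this shows that any product law, however strongly biased, can be turned into an element of~$\mathcal N$ by changing an arbitrarily small density of spins. The resulting law is still a factor of an i.i.d.\ field, and hence mixing.

Our proofs use (R3) in an essential way. We do not know whether the results hold for reversible rates that are not attractive.

\section{Proof strategy and proof of the main results}\label{sec:strategy}

From now on $d\ge2$, $\beta>\bc$ and the rates are fixed. Constants $c,C\in(0,\infty)$ may depend on these and on the subsets of~$\R^d$ under consideration. They never depend on the parameters $L$, $K$ and~$M$ introduced below. Unless stated otherwise, limits are taken as $L\to\infty$.

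\subsection{Reduction via Baire's theorem}\label{sec:baire}
Let $\nu\in\mathcal P_\theta$ and $s_k\to\infty$. Under an ordered coupling of $\nu S_{s_k}\preceq\delta_+S_{s_k}$, the probability of a disagreement at a given site is half the difference of the two magnetisations. Since $\delta_+S_{s_k}\Rightarrow\mu^+$, it follows that $\nu S_{s_k}\Rightarrow\mu^+$ if and only if $\liminf_k\nu S_{s_k}(\sigma_0)\ge m$. The analogous statement holds for~$\mu^-$. Hence $\mathcal N=\bigcap_{n\ge2}(\mathcal U^+_n\cap\mathcal U^-_n)$, where
\begin{equation*}
\mathcal U^\pm_n\coloneqq\bigcup_{t\ge n}\big\{\nu\in\mathcal P_\theta\colon\pm\nu S_s(\sigma_0)>m-1/n\text{ for all }s\in[t,t^n]\big\}.
\end{equation*}
These sets are open, because $(\nu,s)\mapsto\nu S_s(\sigma_0)$ is jointly continuous for a Feller semigroup. So $\mathcal N$ is a $G_\delta$ set. Replacing $[t,t^n]$ by $\{t\}$ shows the same for the second set in Theorem~\ref{thm:main}.

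By Baire's theorem it remains to prove that each $\mathcal U^\pm_n$ is dense. The rates $c(x,-\sigma)$ also satisfy (R1)--(R3), so we need only treat~$\mathcal U^+_n$. We shall use that this set is increasing: if $\nu\in\mathcal U_n^+$ and $\nu\preceq\nu'\in\mathcal P_\theta$, then $\nu'\in\mathcal U_n^+$.

\subsection{The packing construction}\label{sec:packing}
Let $\tau$ be the surface tension, extended to a positively homogeneous function on~$\R^d$. For $\beta>\bc$ it is a norm~\cite{LP81,MMR92}, invariant under the coordinate reflections. Let $\lVert\cdot\rVert$ be the dual norm. Its balls
\begin{equation*}
W(z,r)\coloneqq\{y\in\R^d\colon\lVert y-z\rVert\le r\}
\end{equation*}
are the \emph{Wulff shapes}. We write $\lvert\cdot\rvert$ for the volume of subsets of~$\R^d$ and for the cardinality of subsets of~$\Z^d$. A \emph{Jordan set} is a bounded set whose boundary has volume zero. For a Jordan set~$A$ and $L\in\mathbb N$, put
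\begin{equation*}
A_L\coloneqq\big\{x\in\Z^d\colon L^{-1}\big(x+(\tfrac12,\dots,\tfrac12)\big)\in A\big\},\qquad
Y_A(\sigma)\coloneqq\frac1{2mL^d}\sum_{x\in A_L}(m-\sigma_x).
\end{equation*}
The decreasing function $Y_A$ measures the volume that the minus phase occupies in~$A$. It is additive in~$A$, and $\lvert Y_A\rvert\le\lvert A_L\rvert/(mL^d)\to\lvert A\rvert/m$. Let $Q\coloneqq[0,1]^d$, so that $Q_L=\{0,\dots,L-1\}^d$.

Fix $\varepsilon\in(0,1)$. By Vitali's covering theorem, finitely many disjoint Wulff shapes contained in $(0,\frac12)^d$ cover a fraction larger than $1-\varepsilon$ of this cube. Reflect them in the hyperplanes $\{y_k=\frac12\}$ to obtain a symmetric packing of the interior of~$Q$. For $\gamma\in(0,\frac12]$, write its members as $W(z_j,(1+2\gamma)r_j)$, and define the \emph{droplets}, their \emph{cores} and the \emph{corridor} by
\begin{equation*}
U\coloneqq\bigcup_jW(z_j,r_j),\qquad F\coloneqq\bigcup_jW(z_j,(1-\gamma)r_j),\qquad V\coloneqq Q\setminus U.
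\end{equation*}
We fix $\gamma$ so small that $\lvert F\rvert>1-\varepsilon$. Let $\omega^L\in\Omega$ equal $-1$ on $F_L+L\Z^d$ and $+1$ elsewhere. Let $\rho_L\in\mathcal P_\theta$ be the law of $\omega^L$ shifted by a uniform element of~$Q_L$. Then $\rho_L(\sigma_0=+1)<\varepsilon$ for large~$L$.

\begin{proposition}\label{prop:main}
There is $a=a(\varepsilon)>0$ such that, for every $\delta\in(0,a)$,
\begin{equation*}
\liminf_{L\to\infty}\ \min\big\{\rho_LS_t(\sigma_0)\colon\e^{\delta L^{d-1}}\le t\le\e^{aL^{d-1}}\big\}\ge m.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho\in\mathcal P_\theta$, $n\ge2$ and $\varepsilon\in(0,1)$. By Proposition~\ref{prop:main} with $\delta=a/n$, we can choose $L$ with $\rho_L\in\mathcal U^+_n$ and $\rho_L(\sigma_0=+1)<\varepsilon$. Let $\rho'$ be the law of the pointwise maximum of independent samples from $\rho$ and~$\rho_L$. Then $\rho_L\preceq\rho'$, so $\rho'\in\mathcal U_n^+$. The marginals of $\rho$ and $\rho'$ on a finite set~$\Delta$ are within $\varepsilon\lvert\Delta\rvert$ in total variation. Since $\varepsilon$ is arbitrary, $\mathcal U^+_n$ is dense.
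\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
The map $\varphi\mapsto\nu_\varphi$ is continuous. By Baire's theorem and symmetry, it suffices to show that the preimage of $\mathcal U_n^+$ is dense. Given $\varphi$ and~$\varepsilon$, choose $L$ as above. For each~$k$, Rokhlin's lemma~\cite{KW72} gives a set $B$ whose translates $\theta_xB$, $x\in\{0,\dots,kL-1\}^d$, are disjoint and have total probability at least $1-1/k$. Let $\varphi_k$ equal $\omega^L_x$ on each such $\theta_xB$, and $-1$ elsewhere. Then $\mathbb P(\varphi_k=+1)<\varepsilon$, and $\nu_{\varphi_k}\Rightarrow\rho_L$ as $k\to\infty$. Since $\mathcal U_n^+$ is open and increasing, it contains $\nu_{\varphi\vee\varphi_k}$ for large~$k$. Finally, $\mathbb P(\varphi\vee\varphi_k\ne\varphi)<\varepsilon$.
\end{proof}

\subsection{The barrier and erosion inputs}\label{sec:inputs}
For $a>0$, let $T\coloneqq\e^{aL^{d-1}}$ and let $N$ be the smallest power of two with $N\ge T^2$. Let $\pi$ be the zero-field Ising measure on the torus $\mathbb T\coloneqq(\Z/NL\Z)^d$. The torus consists of the cells $Q_L+Li$, $i\in(\Z/N\Z)^d$. If $f$ is a function of the spins in~$Q_L$, we write $f_i$ for its translate to the $i$th cell. For $K,\alpha>0$, set
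\begin{equation*}
X\coloneqq Y_V,\qquad w\coloneqq\exp(KL^{d-1}Y_U),\qquad\chi\coloneqq\one\{\sigma=-1\text{ on }F_L\},\qquad G\coloneqq\{X_i\le\alpha\text{ for all }i\},
\end{equation*}
and define probability measures on $\{\pm1\}^{\mathbb T}$ by
\begin{equation*}
\hat\pi(\sigma)\propto\pi(\sigma)\prod_i(w\chi)_i(\sigma),\qquad\varpi\coloneqq\hat\pi(\,\cdot\mid G).
\end{equation*}
Under $\hat\pi$ the cores are frozen at~$-1$, and each spin in a droplet carries the weight $\e^{-h\sigma_x}$, where
\begin{equation*}
h\coloneqq K/(2mL).
\end{equation*}
In the \emph{restricted ensemble}~$\varpi$, the corridor of every cell is moreover required to be mostly in the plus phase. The barrier estimate says that this constraint is very rarely close to being violated.

\begin{proposition}\label{prop:barrier}
There are $\alpha,a>0$ and a choice of $K=K_L\in(0,L]$ such that
\begin{equation*}
\limsup_{L\to\infty}\varpi(X)\le0\qquad\text{and}\qquad\lim_{L\to\infty}T(NL)^d\,\varpi(X\ge\alpha/2)=0.
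\end{equation*}
\end{proposition}

The erosion estimate says that if a law produces almost no entropy and is in the plus phase on the corridor, then it is in the plus phase on the whole cell. Write $\nabla_xg(\sigma)\coloneqq g(\sigma^x)-g(\sigma)$.

\begin{proposition}\label{prop:erosion}
Let $\delta>0$. For each large~$L$, let $\nu=f\pi$ be a probability measure on $\{\pm1\}^{\mathbb T}$ with
\begin{equation}\label{eq:small}
\max_{x\in\mathbb T}\pi\big((\nabla_x\sqrt f)^2\big)\le\e^{-\delta L^{d-1}}.
\end{equation}
If $\limsup_L\nu(Y_V)\le0$, then $\limsup_L\nu(Y_Q)\le0$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $\alpha$, $a$ and $K_L$ from Proposition~\ref{prop:barrier}, and let $L$ be large. The rates $c(x,\sigma)$ define an attractive chain on $\{\pm1\}^{\mathbb T}$ that is reversible for~$\pi$. Denote its semigroup by~$P_t$, and let $\nu_t\coloneqq\varpi P_t$. These laws are invariant under translations by~$L\Z^d$.

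\emph{Step 1: Almost monotonicity in time.} Let $\zeta$ be the chain started from~$\varpi$ whose rates are modified in two ways: the spins in the cores are frozen, and in the rest of the droplets the rate of a flip from $+1$ to $-1$ is multiplied by~$\e^{2h}$. Its rates are bounded uniformly in~$L$, since $K_L\le L$. It is reversible for~$\hat\pi$, and $\varpi\le\hat\pi/\hat\pi(G)$ as measures. Therefore
\begin{equation}\label{eq:sub}
\mathbb P(\zeta(s)=\sigma)\le\varpi(\sigma)\qquad\text{for all }\sigma\in G\text{ and }s\ge0.
\end{equation}
One flip changes $X_i$ by at most $1/(mL^d)\le\alpha/2$, so a flip in cell~$i$ can lead out of~$G$ only if $X_i\ge\alpha/2$ beforehand. By~\eqref{eq:sub}, the expected number of jumps from $G$ to its complement during $[0,T]$ is at most
\begin{equation*}
q_L\coloneqq CT(NL)^d\,\varpi(X\ge\alpha/2)\longrightarrow0.
\end{equation*}
Again by~\eqref{eq:sub}, the total variation distance between the law of $\zeta(s)$ and~$\varpi$ equals $\mathbb P(\zeta(s)\notin G)$, which is at most $q_L$ for $s\le T$.

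Both modifications favour minus spins, so the law of $\zeta(s)$ is stochastically smaller than~$\nu_s$ \cite[Theorem~III.1.5]{Lig05}. Let $g$ be decreasing with $\lvert g\rvert\le1$. Then $P_tg$ has the same properties, and hence
\begin{equation}\label{eq:monotone}
\nu_{t+s}(g)=\nu_s(P_tg)\le\mathbb E\big[P_tg(\zeta(s))\big]\le\nu_t(g)+2q_L\qquad\text{for }t\ge0\text{ and }s\in[0,T].
\end{equation}

\emph{Step 2: A time of small entropy production.} Let $f_t$ be the density of $\nu_t$ with respect to~$\pi$, and let $H(t)\coloneqq\pi(f_t\log f_t)\ge0$. Then $H(0)\le-\log\min_\sigma\pi(\sigma)\le C(NL)^d$. Since $(u-v)\log(u/v)\ge4(\sqrt u-\sqrt v)^2$ and the rates are bounded below,
\begin{equation*}
-H'(t)=\frac12\sum_{x\in\mathbb T}\pi\big(c(x,\cdot)\,\nabla_xf_t\,\nabla_x\log f_t\big)\ge c\sum_{x\in\mathbb T}\pi\big((\nabla_x\sqrt{f_t})^2\big)\qquad\text{for }t>0.
\end{equation*}
So at some time $s_L\le\e^{\delta L^{d-1}}$ the last sum is at most $C(NL)^d\e^{-\delta L^{d-1}}$. By periodicity, each term occurs at least $N^d$ times in this sum. Thus $\nu_{s_L}$ satisfies~\eqref{eq:small} with $\delta/2$ in place of~$\delta$.

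\emph{Step 3: Erosion.} By \eqref{eq:monotone} with $t=0$ and $g=mX$, we have $\nu_{s_L}(X)\le\varpi(X)+2q_L/m\le o(1)$. Proposition~\ref{prop:erosion} gives $\nu_{s_L}(Y_Q)\le o(1)$. By \eqref{eq:monotone} with $t=s_L$ and $g=mY_Q$, it follows that $\nu_t(Y_Q)\le o(1)$ uniformly in $t\in[\e^{\delta L^{d-1}},T]$. Viewed on the torus, $\omega^L$ dominates every configuration in the support of~$\varpi$. Hence also $P_tY_Q(\omega^L)\le o(1)$, uniformly in these~$t$.

\emph{Step 4: Return to $\Z^d$.} Run the dynamics on~$\mathbb T$ and on~$\Z^d$ from~$\omega^L$, using the same Poisson clocks and marks in a fundamental domain centred at~$Q_L$. A disagreement in~$Q_L$ before time~$T$ requires a sequence of at least $cNL$ clock rings, at increasing times, at sites each within the range of the rates from the previous one. This has probability at most $L^d\sum_{j\ge cNL}(CT)^j/j!$, which tends to zero because $N\ge T^2$. So $S_tY_Q(\omega^L)\le o(1)$ uniformly in $t\in[\e^{\delta L^{d-1}},T]$. This is the claim, since $\rho_LS_t(\sigma_0)=m-2m\,S_tY_Q(\omega^L)$.
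\end{proof}

\subsubsection*{Idea of the proofs of Propositions~\ref{prop:barrier} and~\ref{prop:erosion}}
Enlarging a Wulff shape strictly increases its surface energy. This is the source of the barrier. The torus has exponentially many cells, however, and large deviation estimates carry an error $\e^{o(L^{d-1})}$ per cell, which would swamp the cost of a defect in a single cell. The chessboard estimate reduces the problem to a defect in \emph{every} cell, for which this error is harmless.

For the erosion, \eqref{eq:small} implies that $\nu$ is almost Gibbs in every region of small macroscopic volume, in particular in thin shells between concentric Wulff shapes. If the plus phase is present outside such a shell, then in equilibrium it fills the shell, whatever the spins inside. The droplets can therefore be removed one shell at a time.

\section{Proof of the barrier estimate}\label{sec:barrier}

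\subsection{Gibbs measures and inputs from the literature}
For finite $\Delta\subset\Z^d$, let $\partial\Delta$ be its outer vertex boundary and $\pi^\eta_\Delta$ the Ising measure in~$\Delta$ with boundary condition~$\eta$. Let $\pi^\eta_{\Delta,h}$ be the same measure with the additional weight $\exp(-h\sum_{x\in\Delta}\sigma_x)$. These measures increase with~$\eta$ and decrease with~$h$~\cite[Chapter~3]{FV17}. We use three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item Changing $\eta$ at $k$ sites of $\partial\Delta$ changes the $\pi^\eta_{\Delta,h}$-probability of any event in~$\Delta$ by a factor of at most $\e^{8d\beta k}$.
\item Let $D=A_L$ for a Jordan set~$A$, and let $h\to0$ as $L\to\infty$. Then
\begin{equation*}
\sum_{x\in D}\pi^+_D(\sigma_x)\le m\lvert D\rvert+o(L^d)\qquad\text{and}\qquad\sum_{x\in D}\pi^-_{D,h}(\sigma_x)\ge-m\lvert D\rvert-o(L^d).
\end{equation*}
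Indeed, for fixed~$k$, all but $o(L^d)$ sites of~$D$ are centres of boxes of radius~$k$ contained in~$D$. Compare with the measures in these boxes, and let $L\to\infty$ and then $k\to\infty$.
\item Let $0<r<r'$, $D=(W(z,r')\setminus W(z,r))_L$ and $\Sigma_b\coloneqq\partial(W(z,b)_L)$. For large~$L$ and any numbers $u_x\ge0$, there is $b\in(r,r')$ such that
\begin{equation*}
\Sigma_b\subset D\qquad\text{and}\qquad\sum_{x\in\Sigma_b}u_x\le\frac CL\sum_{x\in D}u_x.
\end{equation*}
To see this, average over $b$ in the middle third of $(r,r')$. A given site belongs to $\Sigma_b$ only for $b$ in an interval of length at most~$C/L$.
\end{enumerate}

For a bounded set $E\subset\R^d$ of finite perimeter, with reduced boundary $\partial^*E$ and outer normal~$n_E$, the surface energy is
\begin{equation*}
\Per(E)\coloneqq\int_{\partial^*E}\tau(n_E)\dd\mathcal H^{d-1}.
\end{equation*}
For other bounded Borel sets we put $\Per(E)\coloneqq\infty$. We refer to~\cite{AFP00} for sets of finite perimeter. The next lemma collects the two results that we quote.

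\begin{lemma}\label{lem:inputs}
Let $d\ge2$ and $\beta>\bc$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Surface-order large deviations.)} Let $M\in\mathbb N$, and let $A_1,\dots,A_k\subset MQ$ be Jordan sets. Put $Y\coloneqq(Y_{A_l})_{l\le k}$ and $y(E)\coloneqq(\lvert E\cap A_l\rvert)_{l\le k}$. For every linear $\phi\colon\R^k\to\R$ and every closed $B\subset\R^k$,
\begin{equation*}
\limsup_{L\to\infty}\frac1{L^{d-1}}\log\pi^+_{(MQ)_L}\big(\e^{L^{d-1}\phi(Y)}\one_{\{Y\in B\}}\big)\le\sup_{E\subset MQ\colon y(E)\in B}\big[\phi(y(E))-\Per(E)\big].
\end{equation*}
For open~$B$, the lower limit is at least the right-hand side.
\item \textup{(Chessboard estimate.)} For a function $f\ge0$ of the spins in~$Q_L$ that is invariant under the reflections $x_k\mapsto L-1-x_k$, put $\mathcal Z(f)\coloneqq\pi(\prod_if_i)^{1/N^d}$. For any such functions $f^{(i)}$, one for each cell,
\begin{equation*}
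\pi\Big(\prod_i f^{(i)}_i\Big)\le\prod_i\mathcal Z(f^{(i)}).
\end{equation*}
\end{enumerate}
\end{lemma}

Part~(a) is usually stated as a large deviation principle for the rescaled magnetisation profile in a cube with plus boundary condition. The rate is $\Per(E)$ at the profile $m(1-2\cdot\one_E)$, and it is infinite at all other profiles. Each $Y_A$ is a continuous function of the profile up to a deterministic error~$o(1)$, so (a) follows by rescaling, the contraction principle and Varadhan's lemma. For $d\ge3$ the principle is due to Cerf and Pisztora~\cite{CP00}; see also \cite{Bod99,BIV00,Cer06}. Their two hypotheses, slab percolation and the existence of only two extremal translation-invariant Gibbs measures, were verified for all $\beta>\bc$ by Bodineau~\cite{Bod05,Bod06}. For a treatment that includes $d=2$, see~\cite{Wou09} with constant couplings; the planar coarse graining holds for all $\beta>\bc$, see~\cite{CM04}.

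Part~(b) is the chessboard estimate for reflections through midpoints of edges \cite{FILS78}, \cite[Chapter~10]{FV17}. It applies because $N$ is even, and reflections act on our symmetric functions as translations.

\subsection{Stability of Wulff shapes}
Let $I_M\coloneqq\{0,\dots,M-1\}^d$, $U^M\coloneqq U+I_M$ and $K_0\coloneqq\max_jd/r_j$.

\begin{lemma}\label{lem:calibration}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $A=W(z,r)\subset Q$. There is $c>0$ such that, for all $K\ge d/r$ and $E\subset Q$,
\begin{equation*}
\Per(E)-K\lvert E\cap A\rvert\ge\Per(A)-K\lvert A\rvert+c\lvert E\setminus A\rvert.
\end{equation*}
\item There are $\alpha,c_0>0$ such that the following holds for all $K\ge K_0$ and $M\in\mathbb N$. If $E\subset MQ$ and $\lvert E\cap(V+i)\rvert\le\alpha$ for all $i\in I_M$, then
\begin{equation*}
\Per(E)-K\lvert E\cap U^M\rvert\ge\Per(U^M)-K\lvert U^M\rvert+c_0\lvert E\setminus U^M\rvert.
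\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical method of calibration. We may assume $\Per(E)<\infty$. If $Z$ is a Lipschitz vector field with $\lVert Z\rVert\le1$, then $Z\cdot n\le\lVert Z\rVert\tau(n)$, and the Gauss--Green formula gives
\begin{equation}\label{eq:green}
\Per(E)\ge\int_E\dv Z+\int_{\partial^*E}(1-\lVert Z\rVert)\,\tau(n_E)\dd\mathcal H^{d-1}.
\end{equation}
On a Wulff shape $A=W(z,r)$ we shall always take $Z(y)=(y-z)/r$. Then $\dv Z=d/r$ in~$A$ and $Z\cdot n_A=\tau(n_A)$ on~$\partial^*A$, so $\Per(A)=d\lvert A\rvert/r$. Consequently, for $K\ge d/r$,
\begin{equation}\label{eq:inside}
\int_{E\cap A}(\dv Z-K)\ge(d/r-K)\lvert A\rvert=\Per(A)-K\lvert A\rvert.
\end{equation}

For~(a), put $Z(y)=(y-z)/\lVert y-z\rVert$ outside~$A$. Then $\dv Z=(d-1)/\lVert y-z\rVert\ge c$ almost everywhere in $Q\setminus A$, and the claim follows from \eqref{eq:green} and~\eqref{eq:inside}.

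For~(b), let $\psi$ be the continuous function with $\psi(s)=s$ on $[0,1]$ and $\psi(s)=1-(s-1)/4$ on $[1,1+\gamma]$ that is affine on $[1+\gamma,1+2\gamma]$ and zero afterwards. On $W(z_j,(1+2\gamma)r_j)$, put $s=\lVert y-z_j\rVert/r_j$ and
\begin{equation*}
Z(y)=\psi(s)\frac{y-z_j}{\lVert y-z_j\rVert},\qquad\text{so that}\qquad\dv Z=\frac1{r_j}\Big(\psi'(s)+(d-1)\frac{\psi(s)}s\Big)\quad\text{a.e.}
\end{equation*}
Set $Z=0$ on the rest of~$Q$, and extend $Z$ periodically. For $1<s<1+\gamma$ we have $\psi(s)/s\ge7/12$, so $\dv Z\ge c_0\coloneqq\min_j1/(3r_j)$ there. On the remaining part $V'\coloneqq Q\setminus\bigcup_jW(z_j,(1+\gamma)r_j)$ of the corridor we only have $\dv Z\ge-C_1$ for some constant~$C_1$. We compensate for this with the last term of~\eqref{eq:green}.

Divide $Q$ into cubes of side $1/k$, with $k$ so large that every cube meeting $V'$ is disjoint from $\bigcup_jW(z_j,(1+\gamma/2)r_j)$. Let $q$ be the interior of such a cube, or of one of its translates by~$I_M$. Then $\lVert Z\rVert\le1-\gamma/8$ on~$q$, and $\lvert E\cap q\rvert\le\alpha$. If $\alpha\le k^{-d}/2$, the relative isoperimetric inequality in~$q$ gives
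\begin{equation*}
\int_{\partial^*E\cap q}(1-\lVert Z\rVert)\,\tau(n_E)\dd\mathcal H^{d-1}\ge c\lvert E\cap q\rvert^{1-1/d}\ge c\alpha^{-1/d}\lvert E\cap q\rvert.
\end{equation*}
Choose $\alpha$ so small that also $c\alpha^{-1/d}\ge C_1+c_0$. Summing over~$q$, we obtain from~\eqref{eq:green} that
\begin{equation*}
\Per(E)\ge\int_{E\cap U^M}\dv Z+c_0\lvert E\setminus U^M\rvert.
\end{equation*}
It remains to apply \eqref{eq:inside} to each droplet.
\end{proof}

\subsection{Screening a frozen core}
Lemma~\ref{lem:inputs}(a) does not cover frozen cores, which have a cost of volume order. The next lemma shows that, behind a collar with a negative field, this cost hardly depends on the configuration outside.

\begin{lemma}\label{lem:screen}
Let $A=W(z,r)$ and $A'=W(z,r')$ with $0<r<r'$. For $K>0$ and $h=K/(2mL)$, put $p(\eta)\coloneqq\pi^\eta_{A'_L,h}(\sigma=-1\text{ on }A_L)$. There is $C$ such that, for every $K>0$ and all sufficiently large~$L$,
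\begin{equation*}
\max_\eta p(\eta)\le\e^{CL^{d-1}/K}\min_\eta p(\eta).
\end{equation*}
\end{lemma}

\begin{proof}
Let $D\coloneqq A'_L\setminus A_L$ and $u_x\coloneqq\pi^+_{D,h}(\sigma_x)-\pi^-_{D,h}(\sigma_x)\ge0$.

\emph{Step 1: The collar is mostly in the minus phase.} The function
\begin{equation*}
\Phi(s)\coloneqq\log\pi^+_D\Big(\exp\Big(-s\sum_{x\in D}\sigma_x\Big)\Big)
\end{equation*}
is convex, and $\Phi(0)=0$. We have $\lvert\partial D\rvert\le CL^{d-1}$ and $\pi^-_D(\sigma_x)\le-m$. Changing the boundary condition to minus by~(F1) and applying Jensen's inequality, we get $\Phi(h)\ge hm\lvert D\rvert-CL^{d-1}$. Thus
\begin{equation*}
-\sum_{x\in D}\pi^+_{D,h}(\sigma_x)=\Phi'(h)\ge\Phi(h)/h\ge m\lvert D\rvert-CL^d/K.
\end{equation*}
With (F2), this gives $\sum_{x\in D}u_x\le CL^d/K$ for large~$L$. By (F3), there is $b\in(r,r')$ with $\Sigma_b\subset D$ and $\sum_{x\in\Sigma_b}u_x\le CL^{d-1}/K$.

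\emph{Step 2: Conditioning on $\Sigma_b$.} Let $\mathcal C\coloneqq\{\sigma=-1\text{ on }A_L\}$ and $g(\xi)\coloneqq\log\pi^\xi_{W(z,b)_L,h}(\mathcal C)$. This is a decreasing function of the spins in~$\Sigma_b$. By the Markov property,
\begin{equation*}
p(\eta)=\pi^\eta_{A'_L,h}(\e^{g})\qquad\text{and}\qquad1/p(\eta)=\pi^\eta_{A'_L,h}(\e^{-g}\mid\mathcal C).
\end{equation*}
The marginals on~$D$ of $\pi^\eta_{A'_L,h}$ and of $\pi^\eta_{A'_L,h}(\,\cdot\mid\mathcal C)$ both lie between $\pi^-_{D,h}$ and~$\pi^+_{D,h}$. Applying Jensen's inequality to each of the two identities, we find
\begin{equation*}
\pi^+_{D,h}(g)\le\log p(\eta)\le\pi^-_{D,h}(g)\qquad\text{for every }\eta.
\end{equation*}
By (F1), one flip changes $g$ by at most $8d\beta$. An ordered coupling therefore shows that the two bounds differ by at most $4d\beta\sum_{x\in\Sigma_b}u_x\le CL^{d-1}/K$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:barrier}}
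Take $\alpha$ and $c_0$ from Lemma~\ref{lem:calibration}(b), and let $a\coloneqq c_0\alpha/(16d+8)$. We first keep $K\ge K_0$ and $\lambda\in(0,\alpha)$ fixed.

\emph{Step 1: From one cell to all cells.} The functions $w$, $\chi$ and $X$ are invariant under the reflections of~$Q_L$, because the packing is symmetric. The normalising constant of~$\varpi$ is $\mathcal Z(w\chi\one_{\{X\le\alpha\}})^{N^d}$, so Lemma~\ref{lem:inputs}(b) gives
\begin{equation*}
\varpi(X\ge\lambda)\le\frac{\mathcal Z(w\chi\one_{\{\lambda\le X\le\alpha\}})}{\mathcal Z(w\chi\one_{\{X\le\alpha\}})}.
\end{equation*}

\emph{Step 2: Releasing the cores.} Condition on the spins outside all droplets; they determine every~$X_i$. For large~$L$, distinct droplets are not adjacent, so they are conditionally independent, also after tilting by $\prod_iw_i$. In numerator and denominator we may therefore replace $\prod_i\chi_i$ by a product of functions~$p$ as in Lemma~\ref{lem:screen}, one for each droplet. The number of droplets per cell is fixed, so for large~$L$,
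\begin{equation}\label{eq:ratio}
\varpi(X\ge\lambda)\le\e^{CL^{d-1}/K}\,\frac{\mathcal Z(w\one_{\{\lambda\le X\le\alpha\}})}{\mathcal Z(w\one_{\{X\le\alpha\}})}.
\end{equation}

\emph{Step 3: Cutting the torus.} Fix a power of two~$M$; it divides $N$ for large~$L$. Cut $\mathbb T$ into $(N/M)^d$ boxes of side~$ML$, and give each of them a plus boundary condition. This changes the energy of any configuration by at most $C(N/M)^d(ML)^{d-1}=CN^dL^{d-1}/M$. Hence, for every $f\ge0$, the quantities
\begin{equation*}
\mathcal Z(f)\qquad\text{and}\qquad\pi^+_{(MQ)_L}\Big(\prod_{i\in I_M}f_i\Big)^{1/M^d}
\end{equation*}
agree up to a factor of at most $\e^{CL^{d-1}/M}$.

\emph{Step 4: Large deviations.} Apply Lemma~\ref{lem:inputs}(a) to the sets $U+i$ and $V+i$, $i\in I_M$, and let $\Gamma\coloneqq K\lvert U^M\rvert-\Per(U^M)$. The upper bound, combined with Lemma~\ref{lem:calibration}(b), gives
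\begin{equation*}
\limsup_{L\to\infty}\frac1{L^{d-1}}\log\pi^+_{(MQ)_L}\Big(\prod_{i\in I_M}w_i\one_{\{\lambda\le X_i\le\alpha\}}\Big)\le\Gamma-c_0\lambda M^d.
\end{equation*}
The lower bound, with the choice $E=U^M$, gives
\begin{equation*}
\liminf_{L\to\infty}\frac1{L^{d-1}}\log\pi^+_{(MQ)_L}\Big(\prod_{i\in I_M}w_i\one_{\{X_i<\alpha\}}\Big)\ge\Gamma.
\end{equation*}
We insert these bounds into~\eqref{eq:ratio} by means of Step~3, and let $M\to\infty$. This yields
\begin{equation}\label{eq:rate}
\limsup_{L\to\infty}\frac1{L^{d-1}}\log\varpi(X\ge\lambda)\le-c_0\lambda+\frac CK,
\end{equation}
where $C$ does not depend on~$\lambda$ either.

\emph{Step 5: Choice of $K_L$.} For $k\ge2$, choose $K(k)\ge K_0$ so large that the last term of~\eqref{eq:rate} is at most $c_0\alpha/(4k)$. There is a strictly increasing sequence of integers $L_k\ge K(k)$ such that, for $K=K(k)$ and $L\ge L_k$,
\begin{equation*}
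\varpi(X\ge\alpha/2)\le\e^{-c_0\alpha L^{d-1}/4}\qquad\text{and}\qquad\varpi(X\ge\alpha/k)\le1/k.
\end{equation*}
Let $K_L\coloneqq K(k)$ for $L_k\le L<L_{k+1}$. For these~$L$ we have $\varpi(X)\le2\alpha/k$, since $X\le\alpha$ on~$G$. Finally, $N\le2T^2$, so
\begin{equation*}
T(NL)^d\,\varpi(X\ge\alpha/2)\le(2L)^d\e^{((2d+1)a-c_0\alpha/4)L^{d-1}}=(2L)^d\e^{-c_0\alpha L^{d-1}/8},
\end{equation*}
which tends to zero.\qed

\section{Proof of the erosion estimate}\label{sec:erosion}

\subsection{A single frozen droplet}
In equilibrium, the minus phase does not spread macroscopically beyond a frozen Wulff shape.

\begin{lemma}\label{lem:single}
Let $A=W(z,r)$ lie in the interior of~$Q$, let $R\subset Q\setminus A$ be a Jordan set, and let $\lambda>0$. There is $c_1>0$ such that, for large~$L$,
\begin{equation*}
\pi^+_{Q_L}(Y_R\ge\lambda\mid\sigma=-1\text{ on }A_L)\le\e^{-c_1L^{d-1}}.
\end{equation*}
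\end{lemma}

\begin{proof}
Choose $r'>r$ such that $A'\coloneqq W(z,r')\subset Q$ and $\lvert A'\setminus A\rvert<m\lambda/2$. For large~$L$, the event $\{Y_R\ge\lambda\}$ is contained in $B\coloneqq\{Y_{R\setminus A'}\ge\lambda/2\}$. The event $B$ is decreasing and depends only on the spins outside~$A'_L$. Let $\tilde\pi$ be $\pi^+_{Q_L}$ tilted by $\exp(KL^{d-1}Y_{A'})$, where $K\ge d/r'$. Monotonicity in the field and Lemma~\ref{lem:screen} give
\begin{equation*}
\pi^+_{Q_L}(B\mid\sigma=-1\text{ on }A_L)\le\tilde\pi(B\mid\sigma=-1\text{ on }A_L)=\frac{\tilde\pi(p\one_B)}{\tilde\pi(p)}\le\e^{CL^{d-1}/K}\tilde\pi(B).
\end{equation*}
By Lemma~\ref{lem:inputs}(a) and Lemma~\ref{lem:calibration}(a) for~$A'$, we have $\limsup_LL^{1-d}\log\tilde\pi(B)\le-c\lambda/2$. Neither $c$ nor $C$ depends on~$K$, so it suffices to take $K$ large.
\end{proof}

\subsection{Local equilibrium in sets of small volume}
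Write $\nu\pi_D$ for the law obtained from $\nu$ by resampling the spins in~$D$ from their conditional Gibbs distribution.

\begin{lemma}\label{lem:local}
For every $\delta>0$ there is $v>0$ such that \eqref{eq:small} implies $\TV{\nu-\nu\pi_D}\to0$, uniformly over the sets $D$ with $\lvert D\rvert\le vL^d$ that are contained in a translate of~$Q_L$.
\end{lemma}

\begin{proof}
Let $n\coloneqq\lvert D\rvert$. We first recall the canonical-path bound
\begin{equation}\label{eq:poincare}
\Var_{\pi^\eta_D}(g)\le n\,\e^{Cn^{1-1/d}}\sum_{x\in D}\pi^\eta_D\big((\nabla_xg)^2\big),
\end{equation}
where $C$ depends only on $d$ and~$\beta$. Bounds of this kind for sets of arbitrary shape appear in~\cite{CMM97}, and we include a proof.

Let $k\coloneqq\lceil n^{1/d}\rceil$. By averaging over translations, some partition of $\Z^d$ into cubes of side~$k$ cuts at most $dn/k$ edges of~$D$. List the sites of~$D$ as $x_1,\dots,x_n$, cube by cube and lexicographically within each cube. Then every initial segment of the list is joined to the rest of~$D$ by at most $dn/k+dk^{d-1}\le Cn^{1-1/d}$ edges. Let $\sigma,\sigma'$ be independent with law~$\pi^\eta_D$, and let $\sigma^{(l)}$ agree with $\sigma'$ on $x_1,\dots,x_l$ and with $\sigma$ elsewhere. Exchanging the spins of $\sigma$ and $\sigma'$ on $x_1,\dots,x_l$ is a bijection, and it changes their total energy only on the edges just counted. So the law of $\sigma^{(l)}$ is at most $\e^{Cn^{1-1/d}}\pi^\eta_D$. Taking expectations in
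\begin{equation*}
(g(\sigma)-g(\sigma'))^2\le n\sum_{l=1}^n\big(\nabla_{x_l}g(\sigma^{(l-1)})\big)^2
\end{equation*}
proves~\eqref{eq:poincare}.

Now let $g\coloneqq\sqrt f$, and let $\bar g$ and $\bar f$ be the conditional expectations of $g$ and $f$ under~$\pi$ given the spins outside~$D$. Choose $v$ with $Cv^{1-1/d}\le\delta/2$. By \eqref{eq:poincare} and~\eqref{eq:small},
\begin{equation*}
\pi\big((g-\bar g)^2\big)\le v^2L^{2d}\e^{-\delta L^{d-1}/2}\longrightarrow0.
\end{equation*}
The measure $\nu\pi_D$ has density~$\bar f$. Conditional expectation is a contraction in $L^1$, and $\pi(\bar g^2)\le\pi(g^2)=1$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation*}
\pi(\lvert f-\bar f\rvert)\le2\pi(\lvert g^2-\bar g^2\rvert)\le4\,\pi\big((g-\bar g)^2\big)^{1/2}\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition~\ref{prop:erosion}}
Call a Jordan set $A\subset Q$ \emph{clean} if $\limsup_L\nu(Y_A)\le0$. By assumption $V$ is clean, and we must show that $Q$ is clean. Finite disjoint unions of clean sets are clean. Lemma~\ref{lem:local}, applied to boxes of large fixed size, shows that $\max_x\nu(\sigma_x)\le m+o(1)$. Thus $\nu(Y_A)\ge-o(1)$ for every Jordan set $A\subset Q$, and so Jordan subsets of clean sets are clean.

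Fix a droplet $W(z,r_j)$, where $z=z_j$. For a large integer~$n$, put
\begin{equation*}
\kappa\coloneqq r_j/n\qquad\text{and}\qquad R_r\coloneqq W(z,r+\kappa)\setminus W(z,r).
\end{equation*}
We take $n$ so large that $\kappa<\gamma r_j$ and $\lvert R_r\rvert<v/2$ for all $r\le r_j$, with $v$ from Lemma~\ref{lem:local}. Then $R_{r_j}\subset V$ is clean. We claim that, for $2\kappa\le r\le r_j$,
\begin{equation}\label{eq:claim}
\text{if }R_r\text{ is clean, then }R_{r-\kappa}\text{ is clean.}
\end{equation}
Given the claim, $W(z,r_j)\setminus W(z,\kappa)$ is clean by induction. Therefore $\limsup_L\nu(Y_{W(z,r_j)})\le\lvert W(z,\kappa)\rvert/m$. Letting $n\to\infty$ shows that the droplet is clean. As $Q$ is the disjoint union of $V$ and finitely many droplets, the proposition follows.

To prove~\eqref{eq:claim}, suppose that $R_r$ is clean. Let $A\coloneqq W(z,r-\kappa)$ and $D\coloneqq(R_{r-\kappa}\cup R_r)_L$. By Lemma~\ref{lem:local}, the measure $\nu'\coloneqq\nu\pi_D$ satisfies $\TV{\nu-\nu'}\to0$.

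\emph{Step 1: A coupling.} Let $\xi$, $\sigma$ and $\eta$ have laws $\nu'$, $\pi^+_{Q_L}(\,\cdot\mid\text{all spins in }A_L\text{ are }-1)$ and $\pi^+_D$, respectively. The first two laws are mixtures of Gibbs measures in~$D$, so their marginals on~$D$ are dominated by~$\pi_D^+$. Gluing two ordered couplings along~$\eta$, we may assume that $\xi\le\eta$ and $\sigma\le\eta$ on~$D$.

\emph{Step 2: A surface with few discrepancies.} For $x\in(R_r)_L$ we have $\pi^+_D(\sigma_x)\le\pi^+_{(R_r)_L}(\sigma_x)$. By (F2), and because $R_r$ is clean,
\begin{equation*}
\sum_{x\in(R_r)_L}\mathbb P(\sigma_x>\xi_x)\le\frac12\sum_{x\in(R_r)_L}\mathbb E(\eta_x-\xi_x)\le mL^d\,\nu'(Y_{R_r})+o(L^d)\le o(L^d).
\end{equation*}
By (F3), there is a deterministic $b=b_L\in(r,r+\kappa)$ such that $J\coloneqq\lvert\{x\in\Sigma_b\colon\sigma_x>\xi_x\}\rvert$ has expectation $o(L^{d-1})$.

\emph{Step 3: Comparison in the shell.} Let $\Delta\coloneqq W(z,b)_L\setminus A_L$. Then $(R_{r-\kappa})_L\subset\Delta\subset D$ and $\partial\Delta\subset A_L\cup\Sigma_b$. Since $\sigma=-1$ on~$A_L$, the boundary conditions $\xi$ and $\xi\vee\sigma$ differ at no more than $J$ sites of~$\partial\Delta$. Fix $\lambda>0$, and consider the decreasing event $B\coloneqq\{Y_{R_{r-\kappa}}\ge\lambda\}$. By (F1) and monotonicity,
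\begin{equation*}
\pi^\xi_\Delta(B)\le\e^{8d\beta J}\,\pi^{\xi\vee\sigma}_\Delta(B)\le\e^{8d\beta J}\,\pi^\sigma_\Delta(B).
\end{equation*}
The laws of $\xi$ and of $\sigma$ are both invariant under resampling in~$\Delta$. Hence $\mathbb E\,\pi^\xi_\Delta(B)=\nu'(B)$, and $\mathbb E\,\pi^\sigma_\Delta(B)\le\e^{-c_1L^{d-1}}$ by Lemma~\ref{lem:single}. It follows that
\begin{equation*}
\nu'(B)\le\mathbb P\big(8d\beta J>c_1L^{d-1}/2\big)+\e^{-c_1L^{d-1}/2}.
\end{equation*}
The right-hand side tends to zero by Step~2 and Markov's inequality. Thus $\nu(B)\to0$. Since $Y_{R_{r-\kappa}}$ is bounded, $\limsup_L\nu(Y_{R_{r-\kappa}})\le\lambda$. As $\lambda>0$ was arbitrary, this proves~\eqref{eq:claim}.\qed

\begin{thebibliography}{LMST13}

\bibitem[ADS15]{ADS15} M.~Aizenman, H.~Duminil-Copin and V.~Sidoravicius, \emph{Random currents and continuity of Ising model's spontaneous magnetization}, Comm. Math. Phys. \textbf{334} (2015).

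\bibitem[AFP00]{AFP00} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[Bod99]{Bod99} T.~Bodineau, \emph{The Wulff construction in three and more dimensions}, Comm. Math. Phys. \textbf{207} (1999).

\bibitem[Bod05]{Bod05} T.~Bodineau, \emph{Slab percolation for the Ising model}, Probab. Theory Related Fields \textbf{132} (2005).

\bibitem[Bod06]{Bod06} T.~Bodineau, \emph{Translation invariant Gibbs states for the Ising model}, Probab. Theory Related Fields \textbf{135} (2006).

\bibitem[BIV00]{BIV00} T.~Bodineau, D.~Ioffe and Y.~Velenik, \emph{Rigorous probabilistic analysis of equilibrium crystal shapes}, J. Math. Phys. \textbf{41} (2000).

\bibitem[BM02]{BM02} T.~Bodineau and F.~Martinelli, \emph{Some new results on the kinetic Ising model in a pure phase}, J. Stat. Phys. \textbf{109} (2002).

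\bibitem[Cer06]{Cer06} R.~Cerf, \emph{The Wulff crystal in Ising and percolation models}, Lecture Notes in Mathematics 1878, Springer, 2006.

\bibitem[CP00]{CP00} R.~Cerf and \'A.~Pisztora, \emph{On the Wulff crystal in the Ising model}, Ann. Probab. \textbf{28} (2000), 947--1017.

\bibitem[CMM97]{CMM97} F.~Cesi, C.~Maes and F.~Martinelli, \emph{Relaxation of disordered magnets in the Griffiths' regime}, Comm. Math. Phys. \textbf{188} (1997).

\bibitem[CM04]{CM04} O.~Couronn\'e and R.~J.~Messikh, \emph{Surface order large deviations for 2D FK-percolation and Potts models}, Stochastic Process. Appl. \textbf{113} (2004).

\bibitem[FV17]{FV17} S.~Friedli and Y.~Velenik, \emph{Statistical mechanics of lattice systems}, Cambridge University Press, 2017.

\bibitem[FILS78]{FILS78} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, \emph{Phase transitions and reflection positivity.~I}, Comm. Math. Phys. \textbf{62} (1978).

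\bibitem[GG26]{GG26} S.~Ganguly and R.~Gheissari, \emph{Polynomial mixing for 2D Ising with plus boundary conditions}, arXiv:2611.31180, 2026.

\bibitem[Geo11]{Geo11} H.-O.~Georgii, \emph{Gibbs measures and phase transitions}, second edition, De Gruyter, 2011.

\bibitem[GS26]{GS26} R.~Gheissari and A.~Sly, \emph{Rapid phase ordering of Ising dynamics on $\Z^2$}, arXiv:2605.08052, 2026.

\bibitem[Hol71]{Hol71} R.~Holley, \emph{Free energy in a Markovian model of a lattice spin system}, Comm. Math. Phys. \textbf{23} (1971).

\bibitem[HS77]{HS77} R.~Holley and D.~Stroock, \emph{In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state}, Comm. Math. Phys. \textbf{55} (1977).

\bibitem[KW72]{KW72} Y.~Katznelson and B.~Weiss, \emph{Commuting measure-preserving transformations}, Israel J. Math. \textbf{12} (1972).

\bibitem[KS26]{KS26} J.~K\"oppl and Y.~Steenbeck, \emph{Generic non-convergence of low-temperature Ising Glauber dynamics on~$\Z^2$}, arXiv preprint, November 2026.

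\bibitem[LP81]{LP81} J.~L.~Lebowitz and C.-E.~Pfister, \emph{Surface tension and phase coexistence}, Phys. Rev. Lett. \textbf{46} (1981).

\bibitem[Lig05]{Lig05} T.~M.~Liggett, \emph{Interacting particle systems}, Classics in Mathematics, Springer, 2005.

\bibitem[LMST13]{LMST13} E.~Lubetzky, F.~Martinelli, A.~Sly and F.~L.~Toninelli, \emph{Quasi-polynomial mixing of the 2D stochastic Ising model with ``plus'' boundary up to criticality}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem[MMR92]{MMR92} A.~Messager, S.~Miracle-Sol\'e and J.~Ruiz, \emph{Convexity properties of the surface tension and equilibrium crystals}, J. Stat. Phys. \textbf{67} (1992).

\bibitem[SS98]{SS98} R.~H.~Schonmann and S.~B.~Shlosman, \emph{Wulff droplets and the metastable relaxation of kinetic Ising models}, Comm. Math. Phys. \textbf{194} (1998).

\bibitem[Wou09]{Wou09} M.~Wouts, \emph{Surface tension in the dilute Ising model. The Wulff construction}, Comm. Math. Phys. \textbf{289} (2009); arXiv:0804.2208.

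\end{thebibliography}

\end{document}
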